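\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bL}{{\bf \Lambda}}
\newcommand{\Dom}{{\bf D_n^m}}
\newcommand{\Drad}{{\bf D}_{{\bf n},rad}^{\bf m}}
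\newcommand{\diag}{{\bf diag}}

\begin{document}

\title[A short proof of the Brown-Halmos characterization]
{A short proof of the Brown-Halmos characterization of multi-Toeplitz operators on noncommutative poly-hyperballs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\it noncommutative poly-hyperball} $\Dom$, ${\bf n},{\bf m}\in\NN^k$, has a left universal model $\bW$ and a right universal model $\bL$, both acting on a tensor product of full Fock spaces. Popescu proved that the solutions of the Brown-Halmos type equations
$$
\Lambda_i^{\prime *}T\Lambda_i'=\diag\left(\sum_{j=0}^{m_i-1}(-1)^j\binom{m_i}{j+1}\sum_{|\beta|=j}\Lambda_{i,\beta}T\Lambda_{i,\beta}^*\right),\qquad i\in\{1,\ldots,k\},
$$
are the weighted multi-Toeplitz operators or, equivalently, the radial limits at $\bW$ of the bounded free $k$-pluriharmonic functions.

We give a short, self-contained proof, for all ${\bf n},{\bf m}$ and with operator coefficients. It rests on three properties of the defect map of $\bL$: this map is injective, it sends the monomials $W_\alpha W_\beta^*$ to multiples of matrix units, and it reduces the equations to the vanishing of certain matrix entries. The same argument characterizes the weighted multi-Toeplitz operators of every regular polydomain.
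\end{abstract}

\maketitle

\section*{Introduction}

The Toeplitz operators on the Hardy space $H^2(\DD)$ are the compressions to $H^2(\DD)$ of the multiplication operators on $L^2(\TT)$ with bounded symbol. By a theorem of Brown and Halmos \cite{BH}, they are exactly the bounded solutions of
$$
S^*TS=T,
$$
where $S$ is the unilateral shift.

Louhichi and Olofsson \cite{LO} found an equation, involving the Cauchy dual of the shift, which plays the same role for Toeplitz operators with harmonic symbols on the weighted Bergman spaces $A_m(\DD)$, $m\in\NN$. Olofsson and Wennman \cite{OW} treated the whole scale of standard weights, and Eschmeier and Langend\"orfer \cite{EL} treated the unit ball of $\CC^n$. For the Hardy space of the polydisc, see \cite{MSS}.

Multi-Toeplitz operators on full Fock spaces go back to Popescu \cite{Po-multi}, who related them to free pluriharmonic functions in \cite{Po-pluriharmonic}, \cite{Po-polyball}, \cite{Po-Toeplitz}. In \cite[Theorems 2.11 and 3.7]{Po-BH} he proved that, for the poly-hyperball $\Dom$, the following classes coincide: the solutions of a system of Brown-Halmos type equations, the radial limits of bounded free $k$-pluriharmonic functions, the strong and the weak closure of the $k$-pluriharmonic polynomials in the universal model, and the weighted multi-Toeplitz operators.

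His proof follows the scheme of \cite{EL}. The Cauchy duals are computed by means of auxiliary diagonal operators, and the equations are shown to pass to multi-homogeneous parts. The multi-homogeneous solutions are then found by induction over the spectral subspaces, one coordinate at a time, with cases according to the signs of the degrees. Further arguments are needed to sum the parts, to bound the sum, and to construct Fourier representations. The sequel \cite{Po-polydomain} relates multi-Toeplitz operators to free $k$-pluriharmonic functions on all regular polydomains. It shows that a Brown-Halmos type equation is necessary there, and leaves its sufficiency open. We know of no other proof of the theorem of \cite{Po-BH}.

The purpose of this paper is to prove that theorem without solving any recursion. We apply to $T$ the defect map of the right universal model,
$$
\Delta:=(id-\Phi_1)^{m_1}\circ\cdots\circ(id-\Phi_k)^{m_k},\qquad \Phi_i(T):=\sum_{j=1}^{n_i}\Lambda_{i,j}T\Lambda_{i,j}^*.
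$$
The equations turn out to say that the $(\alpha,\beta)$ entry of $\Delta(T)$ vanishes unless the monomial $W_\alpha W_\beta^*$ is $k$-pluriharmonic. Since $\Delta$ is injective and sends this monomial to a multiple of the $(\alpha,\beta)$ matrix unit, the coefficients of the symbol can be read from the matrix of $\Delta(T)$. All degrees, signs and coordinates are treated at once, and one Poisson integral gives both the norm estimate and the radial limit.

Several ingredients are borrowed. Defect maps of this kind come from the model theory of Agler \cite{A} and of M\"uller and Vasilescu \cite{MV}. In one variable, passing from $T$ to $\Delta(T)$ amounts to taking Berezin's covariant symbol \cite{Be}. The two lemmas of Section 1 are due to Popescu (see \cite{Po-poisson}, \cite{Po-Berezin}). Homogeneous parts are used in \cite{EL} and \cite{Po-BH}, and the case $T=I$ of the computation in Proposition \ref{key}(iii) occurs in the proof of \cite[Proposition 2.1]{Po-BH}. Our contribution is to carry out this computation for arbitrary $T$ and to deduce the theorem from it. No result of these papers is used without proof.

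In Section 1, we fix the notation and prove the two lemmas. In Section 2, we solve the Brown-Halmos type equations in terms of bounded free $k$-pluriharmonic functions (see Theorem \ref{main}). In Section 3, we identify the solutions with the weighted multi-Toeplitz operators (see Theorem \ref{main2}). These two theorems are the main results of \cite{Po-BH}, in their full generality.

Section 4 is a by-product and is not needed for the above. There we write down Brown-Halmos type equations for an arbitrary regular polydomain, in the compressed form used in \cite{EL}, and show that in this form they are both necessary and sufficient.

\section{Poly-hyperballs, universal models, and Berezin transforms}

This section sets up the notation and proves the two standard facts on poly-hyperballs that we need.

Fix ${\bf n}=(n_1,\ldots,n_k)$ and ${\bf m}=(m_1,\ldots,m_k)$ in $\NN^k$, where $\NN:=\{1,2,\ldots\}$. Let $\FF_{n_i}^+$ be the semigroup of all words, including the empty one, in the letters $g^i_1,\ldots,g^i_{n_i}$. Set $\bF:=\FF_{n_1}^+\times\cdots\times\FF_{n_k}^+$, with coordinatewise concatenation, and regard each factor as a subsemigroup of $\bF$. For $\alpha=(\alpha_1,\ldots,\alpha_k)\in\bF$, put
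$$
d(\alpha):=(|\alpha_1|,\ldots,|\alpha_k|),\qquad b_\alpha:=\prod_{i=1}^k\binom{|\alpha_i|+m_i-1}{m_i-1},
$$
where $|\alpha_i|$ is the length of $\alpha_i$. Thus $b_\alpha$ is the coefficient of $t^{d(\alpha)}$ in $\prod_i(1-t_i)^{-m_i}$.

We consider tuples $\bX=(X_1,\ldots,X_k)$, $X_i=(X_{i,1},\ldots,X_{i,n_i})\in B(\cH)^{n_i}$, such that $X_{i,j}$ commutes with $X_{l,j'}$ whenever $i\neq l$. Let $\alpha\mapsto X_\alpha$ be the unital multiplicative map on $\bF$ which sends $g^i_j$ to $X_{i,j}$. The maps $\Phi_{X_i}(Y):=\sum_jX_{i,j}YX_{i,j}^*$ commute with each other, and we set
$$
\Delta_\bX^{\bf p}:=(id-\Phi_{X_1})^{p_1}\circ\cdots\circ(id-\Phi_{X_k})^{p_k}.
$$
The {\it poly-hyperball} and its {\it radial part} are
$$
\Dom(\cH):=\{\bX:\ \Delta_\bX^{\bf p}(I)\geq0\ \text{ for }\ {\bf 0}\leq{\bf p}\leq{\bf m}\},\qquad \Drad(\cH):=\bigcup_{0\leq r<1}r\Dom(\cH).
$$

The tensor product of full Fock spaces $\cF:=F^2(H_{n_1})\otimes\cdots\otimes F^2(H_{n_k})$ is the Hilbert space with orthonormal basis $\{e_\gamma\}_{\gamma\in\bF}$. We write $1$ for the basis vector indexed by the identity of $\bF$, and $P_\CC$ for the orthogonal projection onto $\CC1$. The {\it left} and {\it right universal models} $\bW=\{W_{i,j}\}$ and $\bL=\{\Lambda_{i,j}\}$ are given by
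\begin{equation}\label{models}
W_{i,j}e_\gamma:=\sqrt{\frac{b_\gamma}{b_{g\gamma}}}\,e_{g\gamma},\qquad
\Lambda_{i,j}e_\gamma:=\sqrt{\frac{b_\gamma}{b_{\gamma g}}}\,e_{\gamma g},\qquad g=g^i_j.
\end{equation}
Both quotients equal $\frac{|\gamma_i|+1}{|\gamma_i|+m_i}\in[\frac1{m_i},1]$. The weights telescope in products. Hence every entry of $\bW$ commutes with every entry of $\bL$, and $W_\alpha e_\mu=\sqrt{b_\mu/b_{\alpha\mu}}\,e_{\alpha\mu}$. It follows that, for $\alpha,\beta,\mu\in\bF$,
\begin{equation}\label{monomial}
W_\alpha W_\beta^*e_{\beta\mu}=\frac{b_\mu}{\sqrt{b_{\alpha\mu}b_{\beta\mu}}}\,e_{\alpha\mu},\qquad\text{and}\qquad W_\alpha W_\beta^*e_\gamma=0\quad\text{if }\gamma\notin\beta\bF.
\end{equation}

\begin{lemma}\label{vacuum}
We have $\bW\in\Dom(\cF)$ and $\Delta_\bL^{\bf m}(I)=P_\CC$.
\end{lemma}

\begin{proof}
Let ${\bf V}$ be $\bW$ or $\bL$. A word has exactly one prefix and one suffix of each length not exceeding its own. So the operator $\Phi_{V_1}^{p_1}\cdots\Phi_{V_k}^{p_k}(I)=\sum_{d(\alpha)={\bf p}}V_\alpha V_\alpha^*$ multiplies $e_\gamma$ by $b_\gamma^{-1}$ times the coefficient of $t^{d(\gamma)}$ in $\prod_it_i^{p_i}(1-t_i)^{-m_i}$. By linearity, $\Delta_{\bf V}^{\bf p}(I)$ multiplies $e_\gamma$ by $b_\gamma^{-1}$ times the coefficient of $t^{d(\gamma)}$ in $\prod_i(1-t_i)^{p_i-m_i}$. This series has nonnegative coefficients if ${\bf p}\leq{\bf m}$, and equals $1$ if ${\bf p}={\bf m}$.
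\end{proof}

\begin{lemma}\label{kernel}
For each $\bX\in\Drad(\cH)$, there is an isometry $K_\bX:\cH\to\cF\otimes\cH$ such that
$K_\bX^*(W_\alpha W_\beta^*\otimes I)K_\bX=X_\alpha X_\beta^*$ for all $\alpha,\beta\in\bF$.
\end{lemma}

\begin{proof}
Write $\bX=r\bY$ with $\bY\in\Dom(\cH)$ and $0\leq r<1$. Since $id-\Phi_{X_i}=(1-r^2)id+r^2(id-\Phi_{Y_i})$, the operator $D:=\Delta_\bX^{\bf m}(I)$ is a convex combination of the operators $\Delta_\bY^{\bf p}(I)$, ${\bf 0}\leq{\bf p}\leq{\bf m}$, and so $D\geq0$. Define
$$
K_\bX h:=\sum_{\gamma\in\bF}\sqrt{b_\gamma}\,e_\gamma\otimes D^{1/2}X_\gamma^*h,\qquad h\in\cH.
$$
As $\Phi_{Y_i}(I)\leq I$, we have $\|\Phi_{X_i}\|\leq r^2<1$, and the binomial series gives
$$
\sum_{\gamma\in\bF}b_\gamma X_\gamma DX_\gamma^*=(id-\Phi_{X_1})^{-m_1}\circ\cdots\circ(id-\Phi_{X_k})^{-m_k}(D)=I.
$$
Thus $K_\bX$ is an isometry. By \eqref{monomial}, $W_\beta^*$ sends $\sqrt{b_{\beta\mu}}\,e_{\beta\mu}$ to $\sqrt{b_\mu}\,e_\mu$ and annihilates the other basis vectors. Hence $(W_\beta^*\otimes I)K_\bX=K_\bX X_\beta^*$ for all $\beta$, and the lemma follows.
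\end{proof}

From now on, $\cK$ is a Hilbert space and $\cE:=\cK\otimes\cF$. The {\it Berezin transform} at $\bX\in\Drad(\cH)$ is the linear map
$$
{\bf B}_\bX(T):=(I_\cK\otimes K_\bX)^*(T\otimes I_\cH)(I_\cK\otimes K_\bX),\qquad T\in B(\cE).
$$
By Lemma \ref{kernel}, it is contractive and sends $C\otimes W_\alpha W_\beta^*$ to $C\otimes X_\alpha X_\beta^*$ for every $C\in B(\cK)$.

\section{The Brown-Halmos type equations: defect map, solutions, symbols}

In this section, we translate the Brown-Halmos type equations into a condition on the support of a matrix, and then read off their solutions.

The {\it entries} $T[\omega,\gamma]\in B(\cK)$ of an operator $T\in B(\cE)$ are defined by
$$
\langle T[\omega,\gamma]x,y\rangle=\langle T(x\otimes e_\gamma),y\otimes e_\omega\rangle,\qquad x,y\in\cK,\quad\omega,\gamma\in\bF.
$$
We keep the notation $\Lambda_{i,j}$ for $I_\cK\otimes\Lambda_{i,j}$, and define the following maps on $B(\cE)$:
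\begin{equation}\label{maps}
\Phi_i:=\Phi_{\Lambda_i},\qquad
\Psi_i:=\sum_{j=0}^{m_i-1}(-1)^j\binom{m_i}{j+1}\Phi_i^j,\qquad
\Delta:=\prod_{i=1}^k(id-\Phi_i)^{m_i}.
\end{equation}
Let $Q_i$ be the orthogonal projection of $\cE$ onto the closed span of the vectors $x\otimes e_\gamma$ with $\gamma_i$ nonempty. Each such $\gamma$ is of the form $\mu g^i_j$ in exactly one way. So, by \eqref{models}, the row operator $\Lambda_i:=[\Lambda_{i,1}\ \cdots\ \Lambda_{i,n_i}]$ is bounded below and has range $Q_i\cE$. Its {\it Cauchy dual} $\Lambda_i':=\Lambda_i(\Lambda_i^*\Lambda_i)^{-1}$ therefore satisfies
\begin{equation}\label{dual}
\Lambda_i^{\prime*}\Lambda_i=I,\qquad \Lambda_i\Lambda_i^{\prime*}=Q_i.
\end{equation}

\begin{definition}
An operator $T\in B(\cE)$ satisfies the Brown-Halmos condition if
\begin{equation}\label{BH}
\Lambda_i^{\prime*}T\Lambda_i'=\diag(\Psi_i(T)),\qquad i\in\{1,\ldots,k\},
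\end{equation}
where $\diag(Y)$ is the direct sum of $n_i$ copies of $Y$.
\end{definition}

Let $\cJ$ be the set of pairs $(\alpha,\beta)\in\bF\times\bF$ such that, for each $i$, at least one of the words $\alpha_i,\beta_i$ is empty. The whole proof rests on the next proposition.

\begin{proposition}\label{key}
The defect map $\Delta$ has the following properties.
\begin{enumerate}
\item[(i)] Each map $id-\Phi_i$ is injective, and hence so is $\Delta$.
\item[(ii)] If $C\in B(\cK)$ and $\alpha,\beta\in\bF$, then $\Delta(C\otimes W_\alpha W_\beta^*)$ has the entry $C/\sqrt{b_\alpha b_\beta}$ at $(\alpha,\beta)$, and its other entries vanish.
\item[(iii)] An operator $T\in B(\cE)$ satisfies \eqref{BH} if and only if the entries of $\Delta(T)$ vanish outside $\cJ$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $Y=\Phi_i(Y)$, then $Y=\Phi_i^p(Y)$ for all $p$. Since $\Phi_i^p(Y)$ annihilates $x\otimes e_\gamma$ as soon as $p>|\gamma_i|$, we get $Y=0$. This proves (i).

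The operators $C\otimes W_\alpha$ and $I\otimes W_\beta$ commute with every $\Lambda_{i,j}$. Hence, by Lemma \ref{vacuum},
$$
\Delta(C\otimes W_\alpha W_\beta^*)=(C\otimes W_\alpha)\Delta(I)(I\otimes W_\beta)^*=C\otimes W_\alpha P_\CC W_\beta^*.
$$
Since $W_\alpha1=e_\alpha/\sqrt{b_\alpha}$, this proves (ii).

For (iii), apply the map $Y\mapsto\Lambda_iY\Lambda_i^*$ to both sides of the $i$-th equation in \eqref{BH}. By \eqref{dual}, this map is injective, and we obtain the equivalent equation
$$
Q_iTQ_i=\Phi_i\Psi_i(T).
$$
The right side is unchanged by compression with $Q_i$, and $id-\Phi_i\Psi_i=(id-\Phi_i)^{m_i}$ by the binomial theorem. So the equation reads
$$
Q_i\big((id-\Phi_i)^{m_i}(T)\big)Q_i=0.
$$
For $l\neq i$, the operators $\Lambda_{l,j}$ commute with $Q_i$, so the injective map $id-\Phi_l$ commutes with $Y\mapsto Q_iYQ_i$. The $i$-th equation is therefore equivalent to $Q_i\Delta(T)Q_i=0$. This says that $\Delta(T)[\alpha,\beta]=0$ whenever $\alpha_i$ and $\beta_i$ are both nonempty. Letting $i$ vary, we obtain (iii).
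\end{proof}

When $k=n_1=1$ and $\cK=\CC$, the numbers $\sqrt{b_\alpha b_\beta}\,\Delta(T)[\alpha,\beta]$ are the Taylor coefficients, in $z$ and $\bar z$, of the Berezin symbol of $T$. Part (iii) then says that this symbol is harmonic.

Next we recall the multi-homogeneous parts of an operator. For $z\in\TT^k$, let $\Gamma_z$ be the unitary operator on $\cE$ given by $\Gamma_z(x\otimes e_\gamma):=z^{d(\gamma)}x\otimes e_\gamma$. If $T\in B(\cE)$, the function $z\mapsto\Gamma_zT\Gamma_z^*$ is strongly continuous, and we set
$$
T_s:=\int_{\TT^k}z^{-s}\,\Gamma_zT\Gamma_z^*\,dz,\qquad s\in\ZZ^k,
$$
where $dz$ is the normalized Haar measure. Then $\|T_s\|\leq\|T\|$. The entry $T_s[\omega,\gamma]$ equals $T[\omega,\gamma]$ if $d(\omega)-d(\gamma)=s$, and is $0$ otherwise. With $|s|:=|s_1|+\cdots+|s_k|$ and $0\leq r<1$, we have
$$
T^{(r)}:=\sum_{s\in\ZZ^k}r^{|s|}T_s=\int_{\TT^k}\prod_{i=1}^k\frac{1-r^2}{|1-rz_i|^2}\ \Gamma_zT\Gamma_z^*\,dz,
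$$
where the series converges absolutely in norm. The Poisson kernel is positive, has integral $1$, and concentrates at $(1,\ldots,1)$ as $r\to1$. Therefore
\begin{equation}\label{poisson}
\|T^{(r)}\|\leq\|T\|\qquad\text{and}\qquad T=\text{\rm SOT-}\lim_{r\to1}T^{(r)}.
\end{equation}

The operators $\Lambda_{i,j}^*$ delete final letters. Hence $\Delta(T)[\omega,\gamma]$ is a linear combination, with scalar coefficients independent of $T$, of the finitely many entries $T[\omega',\gamma']$ such that $(\omega,\gamma)=(\omega'\mu,\gamma'\mu)$ for some $\mu\in\bF$. All these pairs satisfy $d(\omega')-d(\gamma')=d(\omega)-d(\gamma)$. Consequently,
\begin{equation}\label{local}
\Delta(T_s)=\Delta(T)_s,\qquad\text{and each map }\ T\mapsto\Delta(T)[\omega,\gamma]\ \text{ is WOT-continuous.}
\end{equation}

For $s\in\ZZ^k$, let $\cJ_s:=\{(\alpha,\beta)\in\cJ:\ d(\alpha)-d(\beta)=s\}$. This is the finite set of pairs with $|\alpha_i|=\max\{s_i,0\}$ and $|\beta_i|=\max\{-s_i,0\}$ for all $i$. To a family $\{A_{(\alpha,\beta)}\}_{(\alpha,\beta)\in\cJ}\subset B(\cK)$ we attach the polynomials
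\begin{equation}\label{q}
q_s(\bX):=\sum_{(\alpha,\beta)\in\cJ_s}A_{(\alpha,\beta)}\otimes X_\alpha X_\beta^*,\qquad s\in\ZZ^k.
\end{equation}
They satisfy $q_s(r\bX)=r^{|s|}q_s(\bX)$ for $r\geq0$.

\begin{proposition}\label{parts}
Suppose that $T\in B(\cE)$ satisfies \eqref{BH}, and put
\begin{equation}\label{coef}
A_{(\alpha,\beta)}:=\sqrt{b_\alpha b_\beta}\ \Delta(T)[\alpha,\beta],\qquad(\alpha,\beta)\in\cJ.
\end{equation}
Then $T_s=q_s(\bW)$ for every $s\in\ZZ^k$.
\end{proposition}

\begin{proof}
By \eqref{local} and Proposition \ref{key}(iii), the entries of $\Delta(T_s)$ agree with those of $\Delta(T)$ on $\cJ_s$ and vanish elsewhere. By Proposition \ref{key}(ii), the same is true of $\Delta(q_s(\bW))$. Since $\Delta$ is injective, $T_s=q_s(\bW)$.
\end{proof}

\begin{definition}
A free $k$-pluriharmonic function on $\Drad$ with coefficients in $B(\cK)$ is a function
$$
F(\bX)=\sum_{s_1\in\ZZ}\cdots\sum_{s_k\in\ZZ}q_s(\bX),
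$$
with $q_s$ as in \eqref{q}, whose series converges in norm for every Hilbert space $\cH$ and every $\bX\in\Drad(\cH)$. It is bounded if the supremum $\|F\|$ of $\|F(\bX)\|$ over all such $\cH$ and $\bX$ is finite.
\end{definition}

Set $\cP:=\text{\rm span}\{C\otimes W_\alpha W_\beta^*:\ C\in B(\cK),\ (\alpha,\beta)\in\cJ\}$. We can now prove \cite[Theorem 2.11]{Po-BH}.

\begin{theorem}\label{main}
For $T\in B(\cE)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $T$ satisfies the Brown-Halmos condition \eqref{BH}.
\item[(ii)] $T=\text{\rm SOT-}\lim_{r\to1}F(r\bW)$ for a unique bounded free $k$-pluriharmonic function $F$ on $\Drad$ with coefficients in $B(\cK)$.
\item[(iii)] $T$ belongs to the {\rm SOT}-closure of $\cP$.
\item[(iv)] $T$ belongs to the {\rm WOT}-closure of $\cP$.
\end{enumerate}
When they hold, the coefficients of $F$ are given by \eqref{coef}, and $\|T\|=\|F\|=\lim_{r\to1}\|F(r\bW)\|$.
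\end{theorem}

\begin{proof}
Assume (i), and define $q_s$ by \eqref{q} and \eqref{coef}. Any $\bX\in\Drad(\cH)$ lies in $r^2\Dom(\cH)$ for some $r\in[0,1)$, so $\bX=r\bY$ with $\bY\in\Drad(\cH)$. By Proposition \ref{parts},
$$
q_s(\bX)=r^{|s|}\,{\bf B}_\bY(q_s(\bW))={\bf B}_\bY(r^{|s|}T_s).
$$
Hence the series $F(\bX):=\sum_sq_s(\bX)$ converges absolutely, and
\begin{equation}\label{FB}
F(r\bY)={\bf B}_\bY(T^{(r)}).
\end{equation}
By \eqref{poisson}, we have $\|F\|\leq\|T\|$, and $F(r\bW)=\sum_sr^{|s|}q_s(\bW)=T^{(r)}$ converges strongly to $T$. Since $r\bW\in\Drad(\cF)$ by Lemma \ref{vacuum}, it follows that
$$
\|T\|\leq\liminf_{r\to1}\|F(r\bW)\|\leq\limsup_{r\to1}\|F(r\bW)\|\leq\|F\|\leq\|T\|.
$$
For uniqueness, let $G$ be any free $k$-pluriharmonic function, with coefficients $A'_{(\alpha,\beta)}$. By Proposition \ref{key}(ii),
\begin{equation}\label{unique}
\sqrt{b_\alpha b_\beta}\ \Delta(G(r\bW))[\alpha,\beta]=r^{|s|}A'_{(\alpha,\beta)},\qquad(\alpha,\beta)\in\cJ_s.
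\end{equation}
If $G(r\bW)\to T$ strongly, we let $r\to1$ and use \eqref{local} to get $A'_{(\alpha,\beta)}=A_{(\alpha,\beta)}$. This proves (ii) and the last assertion.

Each $F(r\bW)$ lies in the norm closure of $\cP$, so (ii) implies (iii). Clearly (iii) implies (iv). Finally, by Proposition \ref{key}(ii), (iii) and \eqref{local}, the solutions of \eqref{BH} form a WOT-closed subspace containing $\cP$. Thus (iv) implies (i).
\end{proof}

We call $F$ the {\it symbol} of $T$. The description of all bounded free $k$-pluriharmonic functions in \cite[Theorem 4.1]{Po-BH} is a quick consequence.

\begin{corollary}
Taking symbols is a completely isometric isomorphism from the space of solutions of \eqref{BH} onto the space of bounded free $k$-pluriharmonic functions with coefficients in $B(\cK)$. The symbol of $T$ is the function $\bY\mapsto{\bf B}_\bY(T)$.
\end{corollary}

\begin{proof}
The map is linear by \eqref{coef}. It is completely isometric by Theorem \ref{main}, applied with $\CC^N\otimes\cK$ in place of $\cK$. If $G$ is a bounded free $k$-pluriharmonic function, then $G(r\bW)$ has a WOT-cluster point $T$ as $r\to1$. This operator satisfies (iv), and its symbol is $G$ by \eqref{unique} and \eqref{local}. The last assertion follows by letting $r\to1$ in \eqref{FB}: the left side tends to $F(\bY)$ by absolute convergence, and the right side tends strongly to ${\bf B}_\bY(T)$ by \eqref{poisson}.
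\end{proof}

\section{Characterization of the weighted multi-Toeplitz operators}

In this section, we identify the solutions of \eqref{BH} with the weighted multi-Toeplitz operators. Only a comparison of matrix entries remains to be done.

Two elements $\omega,\gamma\in\bF$ are {\it comparable} if, for each $i$, one of the words $\omega_i,\gamma_i$ is a suffix of the other. Equivalently,
\begin{equation}\label{factor}
(\omega,\gamma)=(\alpha\mu,\beta\mu)\qquad\text{with }(\alpha,\beta)\in\cJ\text{ and }\mu\in\bF.
\end{equation}
This factorization is unique, because $\mu_i$ must be the shorter of $\omega_i$ and $\gamma_i$. Let $\nu_i$ be the longer one, so that $b_\mu b_\nu=b_\omega b_\gamma$. Following \cite{Po-BH}, we set
$$
{\bf s}(\omega,\gamma):=(\alpha,\beta),\qquad\tau_{(\omega,\gamma)}:=\sqrt{\frac{b_\mu}{b_\nu}}=\frac{b_\mu}{\sqrt{b_{\alpha\mu}b_{\beta\mu}}}.
$$

\begin{definition}\label{MT}
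An operator $T\in B(\cE)$ is weighted multi-Toeplitz if there is a family $\{A_{(\alpha,\beta)}\}_{(\alpha,\beta)\in\cJ}\subset B(\cK)$ such that
\begin{equation}\label{toeplitz}
T[\omega,\gamma]=\begin{cases}\tau_{(\omega,\gamma)}A_{{\bf s}(\omega,\gamma)},&\text{if $\omega$ and $\gamma$ are comparable},\\0,&\text{otherwise}.\end{cases}
\end{equation}
\end{definition}

The next statement is \cite[Theorem 3.7]{Po-BH}.

\begin{theorem}\label{main2}
An operator $T\in B(\cE)$ satisfies the Brown-Halmos condition \eqref{BH} if and only if it is weighted multi-Toeplitz.
\end{theorem}

\begin{proof}
Let $\{A_{(\alpha,\beta)}\}_{(\alpha,\beta)\in\cJ}$ be any family in $B(\cK)$. By \eqref{monomial} and the uniqueness in \eqref{factor}, the entry $q_s(\bW)[\omega,\gamma]$ equals the right side of \eqref{toeplitz} if $d(\omega)-d(\gamma)=s$, and is $0$ otherwise. Thus \eqref{toeplitz} says exactly that $T_s=q_s(\bW)$ for all $s\in\ZZ^k$.

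If $T$ satisfies \eqref{BH}, Proposition \ref{parts} provides such a family. Conversely, if $T_s=q_s(\bW)$ for all $s$, then $T$ lies in the SOT-closure of $\cP$ by \eqref{poisson}. So $T$ satisfies \eqref{BH}, by the implication (iv)$\implies$(i) of Theorem \ref{main}.
\end{proof}

\section{Multi-Toeplitz operators on regular polydomains}

In this section, we show that the proof of Theorem \ref{main2} applies to the regular polydomains considered in \cite{Po-polydomain}.

We work with formal series $y=\sum_{\gamma\in\bF}y_\gamma Z_\gamma$, multiplied by the rule $Z_\alpha Z_\beta=Z_{\alpha\beta}$. For each $i$, let $f_i=\sum_{\sigma\in\FF_{n_i}^+}a_{i,\sigma}Z_\sigma$ have nonnegative coefficients and zero constant term, with $a_{i,\sigma}>0$ when $|\sigma|=1$. Redefine the numbers $b_\gamma>0$ by
$$
b=\sum_{\gamma\in\bF}b_\gamma Z_\gamma:=\prod_{i=1}^k(1-f_i)^{-m_i}.
$$
With these weights, define $\bW$ and $\bL$ by \eqref{models}, and the weighted multi-Toeplitz operators by Definition \ref{MT}. For $\sigma\in\FF_{n_i}^+$, let $R_\sigma$ be the product of operators $\Lambda_{i,j}$ given by
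$R_\sigma(x\otimes e_\gamma)=\sqrt{b_\gamma/b_{\gamma\sigma}}\,x\otimes e_{\gamma\sigma}$.

The series $f_ib=bf_i$ is dominated coefficientwise by $b$, since $b(1-f_i)$ has nonnegative coefficients. It follows that $W_{i,j}$ and $\Lambda_{i,j}$ are bounded and that $\sum_\sigma a_{i,\sigma}R_\sigma R_\sigma^*\leq I$. Hence the row
$$
C_i:=\big[\sqrt{a_{i,\sigma}}\,R_\sigma:\ a_{i,\sigma}\neq0\big]
$$
is a contraction. Put $\Phi_i(Y):=C_i\,\diag(Y)\,C_i^*$, with one copy of $Y$ for each entry of $C_i$, and define $\Psi_i$ and $\Delta$ from $\Phi_i$ as in \eqref{maps}.

\begin{lemma}\label{general}
We have $\Delta(I)=I_\cK\otimes P_\CC$, and the range of $C_i$ is $Q_i\cE$.
\end{lemma}

\begin{proof}
For a series $y$ with $\sup_\gamma|y_\gamma|/b_\gamma<\infty$, let $D(y)$ be the operator which multiplies $x\otimes e_\gamma$ by $y_\gamma/b_\gamma$. Then $R_\sigma D(y)R_\sigma^*=D(yZ_\sigma)$, and so $\Phi_i(D(y))=D(yf_i)$. Since $I=D(b)$, we get
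$$
\Delta(I)=D(1)=I_\cK\otimes P_\CC,\qquad(id-\Phi_i)^{m_i}(I)=D\Big(\prod_{l\neq i}(1-f_l)^{-m_l}\Big)=I-Q_i.
$$
The second identity gives $Q_i=\Phi_i\Psi_i(I)=C_i\,\diag(\Psi_i(I))\,C_i^*$. Together with $Q_iC_i=C_i$, this determines the range of $C_i$.
\end{proof}

In particular, $C_i^*$ has closed range, on which $C_i^*C_i$ is invertible. Let $N_i$ be the orthogonal projection onto this range, and set $C_i':=C_i(C_i^*C_i)^{-1}N_i$. If $f_i=\sum_jZ_{g^i_j}$, then $C_i=\Lambda_i$ and $N_i=I$, and we are back in the poly-hyperball.

\begin{theorem}
An operator $T\in B(\cE)$ is weighted multi-Toeplitz for the weights of this section if and only if
\begin{equation}\label{BHf}
C_i^{\prime*}TC_i'=N_i\,\diag(\Psi_i(T))\,N_i,\qquad i\in\{1,\ldots,k\}.
\end{equation}
\end{theorem}

\begin{proof}
In place of \eqref{dual}, we have $C_i^{\prime*}C_i=N_i$ and $C_iC_i^{\prime*}=Q_i$. Hence the map $Y\mapsto C_iYC_i^*$ is injective on the operators with $Y=N_iYN_i$, and both sides of \eqref{BHf} are of this kind. Since $C_iN_i=C_i$, the $i$-th equation is equivalent to $Q_iTQ_i=\Phi_i\Psi_i(T)$.

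The rest of the proof of Proposition \ref{key} is unchanged, with Lemma \ref{general} in place of Lemma \ref{vacuum}. Relations \eqref{monomial}, \eqref{poisson} and \eqref{local} hold for the same reasons as before. Nothing else was used to prove Proposition \ref{parts}, the implication (iv)$\implies$(i) of Theorem \ref{main}, and Theorem \ref{main2}. These therefore remain valid with \eqref{BHf} in place of \eqref{BH}.
\end{proof}

\end{document}
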